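# The SL(3,ℂ)-character varieties of twist knots and of the Whitehead link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heusener, Muñoz and Porti showed that the SL(3,ℂ)-character variety of the figure eight knot has five components. We determine all components for every hyperbolic twist knot. We also determine all components containing irreducible characters for a two-parameter family of Dehn fillings of the Whitehead link, and for the Whitehead link itself. The proofs use no machine computation.

## 1. Introduction

Write $X(\Gamma)$ for the SL(3,ℂ)-character variety of a group $\Gamma$, viewed as an algebraic set. Write $X^*(\Gamma)$ for the closure of its irreducible characters.

### Known results

Heusener–Muñoz–Porti [HMP] computed $X$ for the figure eight knot; see also the independent work [FGKRT]. There are five components, all of dimension 2, and three of them lie in $X^*$. Muñoz–Porti [MP] treated torus knots.

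For a cusped hyperbolic manifold, Menal-Ferrer–Porti [MFP] described $X$ near the symmetric square of the holonomy. Falbel–Guilloux [FG] gave a lower bound for the dimension of components containing strongly irreducible, boundary-regular representations.

For the Whitehead link, Guilloux–Will [GW] found a 4-dimensional component coming from $\mathbb Z/3*\mathbb Z/3$, and left the full computation open. Chen [Ch] gave a method for writing trace equations for the irreducible characters of two-generator groups. He applied it to double twist links, which include the twist knots and the Whitehead link.

To my knowledge, the irreducible components have not been determined for the Whitehead link, or for any hyperbolic knot other than the figure eight.

### Notation

Put $[x,y]=xyx^{-1}y^{-1}$. The Whitehead link group has the two-bridge presentation
$$W=\langle a,t\mid [a,c]=1\rangle,\qquad c=c(a,t)=ta^{-1}t^{-1}at^{-1}a^{-1}ta .$$
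Here $a,t$ are meridians and $c$ is the longitude paired with $a$. For coprime $p,q$, filling the cusp of $a$ gives
$$\Gamma_{p/q}=W/\langle\!\langle a^pc^{-q}\rangle\!\rangle=\langle g,t\mid c(g^q,t)=g^p\rangle,\qquad a=g^q,\quad c=g^p .$$
The group $\Gamma_{1/n}$ is the group of the twist knot $K_n$, which is hyperbolic for $n\ne0,1$. The values $n=-1,2,-2,3,-3$ give $4_1,5_2,6_1,7_2,8_1$.

Put $b=a^{-1}tat^{-1}$. Capital letters denote images under a representation $\rho$. Set $\alpha=\operatorname{tr}A$ and $\bar\alpha=\operatorname{tr}A^{-1}$. Define $(\beta,\bar\beta)$, $(y,\bar y)$, $(\tau,\bar\tau)$ in the same way from $B$, $T$, $G$. Bars never denote complex conjugation. Let $\mu_k$ be the group of $k$-th roots of unity, and let $\omega=e^{2\pi i/3}$.

Let $\Sigma\subset\mathbb C^5$ be the hypersurface
$$\beta^2-(\alpha\bar\alpha+y\bar y-3)\beta+\alpha^3+\bar\alpha^3+y^3+\bar y^3+\alpha\bar\alpha y\bar y-6\alpha\bar\alpha-6y\bar y+9=0. \tag{1}$$
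This is the Guilloux–Will component.

### New results

**Theorem A.** Let $n\ne 0,1$ and $N=|3n-1|$. The SL(3,ℂ)-character variety of $K_n$ has exactly
$$4+\frac{(N-1)(N-2)}6$$
irreducible components, all of dimension 2. One consists of totally reducible characters, and one is the closure of the partially reducible characters. The others are those of Theorem B with $p/q=1/n$. The component $V_0$ contains the symmetric square of the holonomy.

Thus $4_1,5_2,6_1,7_2,8_1$ have $5,6,9,11,16$ components respectively.

**Theorem B.** Suppose $N=|p-3q|\notin\{0,1,2,3,6\}$, and put $d=\gcd(p,3)$. Then $X^*(\Gamma_{p/q})$ has exactly $1+d+(N^2-3N+2d)/6$ irreducible components, all of dimension 2. They are the following.

1. For each three-element set $E\subset\mu_N$ with product 1, the cubic surface $\Sigma_E$ obtained from (1) by setting $\alpha=\sum_{\lambda\in E}\lambda$ and $\bar\alpha=\sum_{\lambda\in E}\lambda^{-1}$.

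2. The surface $V_0$ parametrized by the matrices (9) below. If $d=3$, also its two twists by the nontrivial homomorphisms $\Gamma_{p/q}\to\mu_3$ that kill $t$.

3. One surface $V_{\rm gen}$ on which $(\tau,\bar\tau):V_{\rm gen}\to\mathbb C^2$ is dominant. This map is generically a Galois cover with group $S_3$. For general $(\tau,\bar\tau)$, there is a unique linear form $\pi$ on $\mathbb C[x]/(x^3-\tau x^2+\bar\tau x-1)$ with
$$\pi(x^q)=\operatorname{Tr}x^q,\qquad \pi(x^{p-q})=\operatorname{Tr}x^{-q},\qquad \pi(x^p)=\pi(1).$$
The six points of the fibre satisfy $\operatorname{tr}(f(G)B)=\pi(f)$ and $\operatorname{tr}(f(G)B^{-1})=\pi(x^pf)$ for all $f$.

In item 3, the formulas determine the pair $(A,B)$ up to conjugation and transposition. The linear equations $TA=ABT$ and $TBC=BT$ then determine $T$ up to $\mu_3$.

**Theorem C.** $X^*(W)$ has exactly two irreducible components, both of dimension 4. One is $\Sigma$. The other contains the symmetric square of the holonomy.

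We make no claim for the slopes excluded in Theorem B. We also do not compute singular loci or vanishing ideals, which [HMP] does for the figure eight knot.

As in [HMP], we restrict representations to $\langle a,b\rangle$, although the manifolds need not fibre. The main point is Proposition 4: when $A$ has minimal polynomial of degree 3 and $C\neq A^3$, the problem reduces to three linear equations.

## 2. Preliminaries

A matrix $M\in\mathrm{SL}(3,\mathbb C)$ is *regular* if $M^{-1},I,M$ are linearly independent. Its commutant is then $\mathbb C[M]$. A non-regular matrix has an eigenspace of dimension at least 2.

We use two standard facts from [LM]. The irreducible representations form a principal $\mathrm{PGL}_3$-bundle over the open set of irreducible characters. At such a character, the tangent space of $X(\Gamma)$ embeds in $H^1(\Gamma,\mathfrak{sl}_3)$.

**Lawton's theorem** [La]. The character variety of the free group on $x_1,x_2$ is a hypersurface in $\mathbb C^9$. The coordinates are the eight traces of $X_1^{\pm1}$, $X_2^{\pm1}$, $X_1^{\pm1}X_2^{\pm1}$, together with the trace of $[X_2,X_1]$. The equation is monic and quadratic in the last coordinate. Its two roots are exchanged by $(X_1,X_2)\mapsto(X_1^{\mathsf T},X_2^{\mathsf T})$. When $\operatorname{tr}X_i^{\pm1}=0$, the equation is (1), where $\alpha,\bar\alpha,y,\bar y,\beta$ are the traces of
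$$X_1X_2^{-1},\quad X_1^{-1}X_2,\quad X_1^{-1}X_2^{-1},\quad X_1X_2,\quad [X_2,X_1].$$

### Word identities

Put $a_k=t^kat^{-k}$. In the free group on $a,t$ we have $c=a_1^{-1}aa_{-1}^{-1}a$, and therefore
$$ac^{-1}=a_{-1}a^{-1}a_1,\qquad tat^{-1}=ab,\qquad t(bc)t^{-1}=b. \tag{2}$$
Let $\ell=c(t,a)=aa_{-1}^{-1}a^{-1}a_{-1}$. Then $t\ell t^{-1}=a_1a^{-1}a_1^{-1}a$, while (2) gives $\ell=a_1ca^{-1}c^{-1}a_1^{-1}a$. Hence, still in the free group,
$$[t,\ell]=a_1[a^{-1},c]a_1^{-1}. \tag{3}$$
So exchanging $a$ and $t$ is an automorphism of $W$. In $W$ we also have $a_1aa_1^{-1}=a\ell^{-1}$.

### Symmetries

For a representation $(A,T)$ of $W$, put
$$\sigma(A,T)=\big(A^{\mathsf T},(CT^{-1})^{\mathsf T}\big).$$
This replaces $A_1$ by $A_1^{\mathsf T}$ and $A_{-1}$ by $(CA_{-1}C^{-1})^{\mathsf T}$. By (2), it replaces $C$ by $C^{\mathsf T}$ and $B$ by $(ABA^{-1})^{\mathsf T}$. Thus $\sigma$ is an involution of $X(W)$ preserving each $X(\Gamma_{p/q})$.

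By (2), $ct^{-1}=b^{-1}t^{-1}b$, so $\sigma$ exchanges $y$ and $\bar y$. Together with $T\mapsto\omega T$, it generates an action of a group $\mathfrak S\cong S_3$.

### The locus $C=A^3$

The next lemma is essentially known [GW, HMP]. Related representations of twist knot groups go back to Bing–Martin [BM].

**Lemma 1.** $\Sigma$ is an irreducible closed subset of $X(W)$ on which $C=A^3$. It contains every irreducible character with $C=A^3$. Each slice of $\Sigma$ with $(\alpha,\bar\alpha)$ fixed is an irreducible surface containing only finitely many reducible characters.

*Proof.* Use the free basis $x_1=ta^{-1}$, $x_2=a^{-1}x_1$. Then
$$a=x_1x_2^{-1},\qquad t=x_1^2x_2^{-1},\qquad b=[x_2,x_1],\qquad x_1^{-1}(ca^{-3})x_1=x_2x_1^{-3}x_2^2 .$$
So $C=A^3$ is equivalent to $X_1^3=X_2^3$. If $\operatorname{tr}X_i^{\pm1}=0$, then $X_i^3=I$. Lawton's theorem therefore identifies $\Sigma$ with a closed subset of $X(W)$ on which $C=A^3$.

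Conversely, let $\rho$ be irreducible with $X_1^3=X_2^3$. This matrix is a scalar $\kappa$, so both $X_i$ are diagonalizable. They have no common eigenvector, so one of them has three distinct eigenvalues. Its determinant is then $\kappa$, whence $\kappa=1$. Both $X_i$ are non-scalar, of order 3 and of determinant 1. So both have eigenvalues $1,\omega,\omega^2$.

For fixed $(\alpha,\bar\alpha)$, the leading form of (1) is the irreducible cubic $y^3+\bar y^3-\beta y\bar y$. So the slices are irreducible. Since (1) is monic in $\beta$, so is $\Sigma$.

A reducible character is determined by a two-dimensional summand. The character of that summand is determined by the eigenvalues of $X_1,X_2,X_1X_2^{-1}$ on it. On a slice there are finitely many choices. ∎

## 3. Degenerate representations and a dimension bound

Call $\rho$ *monomial* if $T$ cyclically permutes three independent eigenlines of $A$. In that case $A_{-1},A_0,A_1$ are simultaneously diagonal with product $I$, so $C=A^3$.

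**Lemma 2.** Let $\rho$ be an irreducible representation of $W$.

(a) If $A$ is regular and the pair $(A,B)$ is reducible, then $\rho$ is monomial.

(b) If $A$ is not regular, then either $\rho$ is monomial or some $CA^j$ is regular.

(c) The irreducible characters with $A$ non-regular form a set of dimension at most 3 in $X(W)$. If $q\neq0$ and $p\ne3q$, they form a set of dimension at most 1 in $X(\Gamma_{p/q})$.

*Proof.* (a) After passing to the dual representation if necessary, $A_0$ and $A_1$ have a common eigenline $L$. The matrix $AC^{-1}=A_{-1}A_0^{-1}A_1$ is a polynomial in $A$, so it preserves $L$. Hence $A_{-1}$ preserves $L$, and $TL$ is again a common eigenline of $A_0$ and $A_1$.

By induction, all $T^kL$ with $k\ge0$ are eigenlines of $A$. They span $\mathbb C^3$ by irreducibility, and $A$ has at most three eigenlines. So $\rho$ is monomial.

(b) The matrix $A$ is not scalar, so $A=\lambda(I+v\otimes\varphi)$ with $v,\varphi\ne0$. Put $v_k=T^kv$, $s_k=\varphi(v_k)$ and $\hat A_k=\lambda^{-1}A_k$. Then
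$$\hat A_kv_j=v_j+s_{j-k}v_k .$$
The span of the $v_k$ is invariant, so $v_{-1},v_0,v_1$ is a basis.

The matrix $\hat A_{-1}\hat A_0^{-1}\hat A_1$ commutes with $A$, so it sends $v_0$ to a multiple of $v_0$. The $v_1$-coefficient of this image is $s_{-1}$, so $s_{-1}=0$. Its $v_{-1}$-coefficient is then $s_1/(1+s_0)$, so $s_1=0$. Hence $s_0\neq0$.

Put $\kappa=1+s_0=\lambda^{-3}\ne1$. In our basis, $A=\lambda\operatorname{diag}(1,\kappa,1)$ and $T$ is a companion matrix. Thus $(\lambda,y,\bar y)$ determines the character.

Cayley–Hamilton gives $s_2=-\bar ys_0$ and $s_{-2}=-ys_0$. Therefore $Cv_0=\kappa^2v_0$, and on the plane $P$ with basis $(v_1,v_{-1})$,
$$C^{-1}|_P=\hat A_{-1}\hat A_1|_P=\begin{pmatrix}\kappa&-ys_0\\-\kappa\bar ys_0&\kappa+s_0^2y\bar y\end{pmatrix}. \tag{4}$$

If $y=\bar y=0$, then $T^3=I$ and $\rho$ is monomial. Otherwise $C|_P$ is not scalar, so $CA^j$ is regular unless $\kappa^{2+j}$ is an eigenvalue of $C|_P$. If this happened for all $j$, then $\kappa=-1$ and $C|_P$ would have eigenvalues $1,-1$. This contradicts $\det C|_P=\kappa^{-2}$.

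(c) The first bound holds because $(\lambda,y,\bar y)$ determines the character. Now suppose $A^p=C^q$. On $v_0$ this gives $\lambda^{2(p-3q)}=1$. On $P$ it gives $(C|_P)^q=\lambda^pI$. Taking the trace in (4), we see that $\lambda$ and $y\bar y$ take finitely many values. ∎

The next lemma adapts Thurston's dimension argument; compare [FG]. We prove it directly because we do not assume strong irreducibility.

**Lemma 3.** Let $\chi$ be the character of an irreducible representation $\rho$ of $W$.

(a) If $C\ne A^3$, every component of $X(W)$ through $\chi$ has dimension at least 4.

(b) Suppose $\chi\in X(\Gamma_{p/q})$, and either $C\ne A^3$ or $A$ is not regular. Then every component of $X(\Gamma_{p/q})$ through $\chi$ has dimension at least 2.

*Proof.* In both cases, one of the words $t^{-1}$, $\ell t^j$ has regular image. Otherwise Lemma 2(b), with $a$ and $t$ exchanged, shows that $A$ cyclically permutes three independent eigenlines of $T$. Then $A$ is regular and $C=[T,A^{-1}T^{-1}A]=I=A^3$, which is excluded.

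Choose such a word $\gamma$ and put $\gamma_2=a_1^{-1}\gamma a_1$. In case (a), Lemma 2(b) also gives a word $\gamma_1\in\{a,ca^j\}$ with regular image. Let $r=[a^{-1},c]$. By inspection and by (3),
$$r\gamma_i\text{ is conjugate to }\gamma_i\text{ in the free group.} \tag{5}$$

*Claim: no nonzero linear combination $Z$ of $\rho(\gamma_2)^{\pm1}$ commutes with $A$.* The matrix $Z$ commutes with the image of $a_1^{-1}\langle t,\ell\rangle a_1$. This subgroup and $a$ generate $W$, because $a_1aa_1^{-1}=a\ell^{-1}$. So $Z$ would be scalar, contradicting regularity.

(a) For $\rho'\in\mathrm{SL}_3^2$ and $R\in \mathrm{SL}_3$, let $F(\rho',R)\in\mathbb C^4$ have coordinates
$$\operatorname{tr}(R\rho'(\gamma_i))^{\epsilon}-\operatorname{tr}\rho'(\gamma_i)^{\epsilon},\qquad i=1,2,\quad \epsilon=\pm1 .$$
Then $F(\rho',I)=0$, and $F(\rho',\rho'(r))=0$ by (5).

The derivatives in $R$ at $(\rho,I)$ are the forms $\xi\mapsto\epsilon\operatorname{tr}(\xi\rho(\gamma_i)^\epsilon)$ on $\mathfrak{sl}_3$. A linear relation among them says that $Z_1+Z_2$ is scalar, where $Z_i$ is a combination of $\rho(\gamma_i)^{\pm1}$. Since $Z_1$ commutes with $A$, the claim gives $Z_2=0$. Regularity then gives $Z_1=0$. So the four forms are independent.

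Choose a holomorphic germ $f:(\mathrm{SL}_3,I)\to(\mathbb C^4,0)$ such that $(\rho',R)\mapsto(\rho',F(\rho',R),f(R))$ is injective near $(\rho,I)$. Near $\rho$, the relation $\rho'(r)=I$ is then equivalent to the four equations $f(\rho'(r))=0$. So every component through $\chi$ has dimension at least $16-4-8=4$.

(b) Use the generators $g,t$ and the relator $r_0=c(g^q,t)g^{-p}$, so that $r=[a^{-1},r_0]$. Keep only the two functions with $i=2$, and replace $R$ in them by $[\rho'(a)^{-1},R]$. They vanish at $R=I$ and at $R=\rho'(r_0)$.

Their derivatives are $\xi\mapsto\epsilon\operatorname{tr}\big((A^{-1}\xi A-\xi)\rho(\gamma_2)^\epsilon\big)$, which are independent by the claim. As before, $\rho'(r_0)=I$ is locally equivalent to six equations. The bound is $16-6-8=2$. ∎

## 4. Reduction to linear equations

Call an irreducible representation of $W$, or its character, *ordinary* if $A$ is regular and $C\ne A^3$. This is an open, $\mathfrak S$-invariant condition. For ordinary $\rho$, the pair $(A,B)$ is irreducible by Lemma 2(a), and $C\in\mathbb C[A]$. Define a linear form on $\mathbb C[A]$ by $\pi(f)=\operatorname{tr}(fB)$.

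**Proposition 4.** If $\rho$ is ordinary, then $\operatorname{tr}(fB^{-1})=\pi(Cf)$ for all $f\in\mathbb C[A]$, and
$$\pi(A)=\alpha,\qquad \pi(CA^{-1})=\bar\alpha,\qquad \pi(I-C)=0. \tag{6}$$

*Proof.* Put $\bar\pi(f)=\operatorname{tr}(fB^{-1})$ and $\delta=\beta-\bar\beta$. By (2), the pairs $(a,bc)$ and $(ab,b)$ are conjugate. This gives the four conjugacies below. Taking traces of both sides, and of their inverses, gives the other two columns. The last row uses Cayley–Hamilton for $B$.

$$\begin{array}{lll}
a\sim ab: & \pi(A)=\alpha, & \bar\pi(A^{-1})=\bar\alpha,\\
bc\sim b: & \pi(C)=\beta, & \bar\pi(C^{-1})=\bar\beta,\\
bca^{-1}\sim a^{-1}: & \pi(CA^{-1})=\bar\alpha, & \bar\pi(C^{-1}A)=\alpha,\\
abc\sim ab^2: & \pi(CA)=\bar\pi(A)+\delta\alpha,\quad & \bar\pi(C^{-1}A^{-1})=\pi(A^{-1})-\delta\bar\alpha.
\end{array}$$

This proves (6). Now put $w(f)=\pi(Cf)-\bar\pi(f)$. The table gives
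$$w(A^{-1})=0,\qquad w(I)=\delta,\qquad w(A)=\delta\alpha,$$
$$w(C^{-1}A)=0,\qquad w(C^{-1})=\delta,\qquad w(C^{-1}A^{-1})=\delta\bar\alpha .$$
If $\delta=0$, the first line shows that $w=0$, as required.

Suppose $\delta\ne0$. Cayley–Hamilton for $A$ gives $w(A^{-2})=0$, $w(A^{-3})=\delta$ and $w(C^{-1}A^2)=0$. With $H=\operatorname{span}(I,A)$, we obtain
$$\ker w=A^{-2}H=C^{-1}AH .$$
So multiplication by $A^3C^{-1}$ preserves $H$. Write $A^3C^{-1}=\kappa I+\kappa'A$. Since $A^2\notin H$, we have $\kappa'=0$. Finally,
$$\delta=w(C^{-1})=\kappa\,w(A^{-3})=\kappa\delta .$$
So $C=A^3$, a contradiction. ∎

The distinction between $\delta=0$ and $\delta\neq0$ is Chen's distinction between symmetric and asymmetric characters [Ch].

Define the *data* of an ordinary character to be $(\alpha,\bar\alpha)$, the coordinates of $C$ in the basis $A^{-1},I,A$, and the values of $\pi$ on that basis. The data are $\mathfrak S$-invariant.

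For $\Gamma_{p/q}$ we have
$$\mathbb C[A]=\mathbb C[G]=\mathbb C[x]/(x^3-\tau x^2+\bar\tau x-1),\qquad A=x^q,\quad C=x^p .$$
In that case the data amount to $(\tau,\bar\tau,\pi)$.

**Lemma 5.** Ordinary characters with the same data lie in the same $\mathfrak S$-orbit.

*Proof.* By Proposition 4, the data determine the first eight Lawton coordinates of $(A,B)$. After applying $\sigma$ to one representation if necessary, the ninth coordinates also agree. The pairs $(A,B)$ are irreducible, so after conjugating we may assume they are equal. Then the matrices $C$ are equal. Both matrices $T$ conjugate $(A,BC)$ to the irreducible pair $(AB,B)$, so they differ by an element of $\mu_3$. ∎

Let $\mathcal B\subset\mathbb C^5$ be the hypersurface of triples $(\alpha,\bar\alpha,C)$, where $C$ is an element of norm 1 in $\mathbb C[A]/(A^3-\alpha A^2+\bar\alpha A-1)$. All fibres of $\mathcal B\to\mathbb C^2$ have dimension 2, so every component of $\mathcal B$ dominates $\mathbb C^2$. The general fibre is $(\mathbb C^*)^2$. Hence $\mathcal B$ is irreducible of dimension 4.

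We regard (6) as a $3\times3$ linear system for $\pi$, depending on a point of $\mathcal B$.

**Lemma 6.** The system (6) always has rank at least 2. Let $\mathcal D\subset \mathcal B$ be the set where it is solvable and has rank 2.

(a) $\dim\mathcal D\le2$.

(b) Suppose $p$, $q$, $p-3q$ are nonzero, and let $d=\gcd(p,3)$. Consider ordinary characters of $\Gamma_{p/q}$ lying over $\mathcal D$. Apart from finitely many values of $(\tau,\bar\tau)$, the matrix $G$ has an eigenvalue in $\mu_d$.

*Proof.* If the rank were at most 1, then $CA^{-1}$ and $I-C$ would be multiples of $A$. Then $I,A,A^2$ would be dependent, which is false.

Consider a point of $\mathcal D$. The cases $\alpha=\bar\alpha=0$ and $C=I$ contribute dimension at most 2 in (a), and finitely many $(\tau,\bar\tau)$ in (b). Exclude them.

There is a nontrivial relation $z_1A+z_2CA^{-1}+z(I-C)=0$, and $(z_1,z_2)\ne0$ because $C\neq I$. Applying $\pi$ gives $z_1\alpha+z_2\bar\alpha=0$. So we may take $(z_1,z_2)=(\bar\alpha,-\alpha)$, and the relation becomes
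$$C(\alpha I+zA)=A(\bar\alpha A+zI). \tag{7}$$
The determinants of the two sides are $\alpha^3(1+z)+\alpha\bar\alpha z^2+z^3$ and $\bar\alpha^3(1+z)+\alpha\bar\alpha z^2+z^3$. Hence
$$(\alpha^3-\bar\alpha^3)(1+z)=0. \tag{8}$$

(a) Equation (8) defines a surface in the variables $(\alpha,\bar\alpha,z)$. Where $\alpha I+zA$ is invertible, (7) determines $C$.

The determinant of $\alpha I+zA$ is monic in $z$ and equals $\alpha\bar\alpha-1$ at $z=-1$. So it vanishes only along a curve in this surface. There $\alpha I+zA\ne0$, since otherwise (7) gives $\alpha=\bar\alpha=0$. As $A$ is regular, multiplication by $\alpha I+zA$ has rank 2, so (7) confines $C$ to a line. Both cases give dimension at most 2.

(b) Let $g_i$ be the eigenvalues of $G$, and put $\lambda_i=g_i^q$ and $c_i=g_i^p$. By (7),
$$c_i(\alpha+z\lambda_i)=\lambda_i(\bar\alpha\lambda_i+z).$$

If $z=-1$, the characteristic equation of $A$ turns this into $(\alpha-\lambda_i)(c_i-\lambda_i^3)=0$. If $\lambda_i=\alpha$ for two indices, the eigenvalues of $A$ are $\alpha,\alpha,-\alpha$ with $\alpha^3=-1$. Otherwise $c_i=\lambda_i^3$ for two indices, hence for all three, so $g_i^{p-3q}=1$. Either way there are finitely many possibilities.

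If $z\neq-1$, then (8) gives $\bar\alpha=\eta\alpha\neq0$ for some $\eta\in\mu_3$. So $(\lambda_1,\lambda_2,\lambda_3)=(\eta m,\eta,\eta/m)$ for some $m$. Discard the finitely many cases with $m=1$.

The equation for $i=2$ reads $(c_2-1)(\alpha+z\eta)=0$. If $\alpha+z\eta=0$, the other two equations give $c_1=-m$ and $c_3=-1/m$. So $c_2=1$ in either case. Thus $g_2^p=g_2^{3q}=1$, that is, $g_2\in\mu_d$. ∎

## 5. The surface $V_0$

In Sections 5 and 6, $\Gamma=\Gamma_{p/q}$ satisfies the hypothesis of Theorem B. In particular $p/q\notin\{\infty,0,1,2,3,4\}$.

For parameters $\theta,e\in\mathbb C^*$, put $m=\theta^{2q}$, $k=\theta^p$ and $\xi=m/k$. Assume $m^2\ne1$ and $\xi^2\ne1$. Define
$$S=\xi+\xi^{-1},\qquad \Delta=\xi-\xi^{-1},\qquad D=\Delta\,\frac{m-1}{m+1},$$
$$s=\frac{Se-2e^{-2}}D,\qquad v=\frac{Se^{-2}-2e}{D},\qquad h=\frac{sv-e^{-1}}2,\qquad u_\pm=\frac{s\pm e}2 .$$
With $K=\operatorname{diag}(k,1,k^{-1})$, set
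$$G=\operatorname{diag}(\theta^2,1,\theta^{-2}),\qquad T=KU,\qquad U=\begin{pmatrix}u_+&1&u_-\\h&v&h\\u_-&1&u_+\end{pmatrix}. \tag{9}$$

**Proposition 7.** The matrices (9) define representations of $\Gamma$. The closure $V_0$ of their characters is an irreducible $\mathfrak S$-invariant surface whose general point is ordinary. It contains a curve of characters of irreducible representations into $\mathrm{SO}(3,\mathbb C)$.

*Proof.* We have $\det U=e(sv-2h)=1$.

*The relation.* Put $\Xi=AK^{-1}=\operatorname{diag}(\xi,1,\xi^{-1})$. By (2), the relation $c(A,T)=K^2$ is equivalent to
$$U\Xi U=AU\Xi^{-1}UA.$$
Let $J$ exchange the first and third basis vectors, and put $M=U\Xi U$. Since $J$ commutes with $U$ and inverts $\Xi$, the relation says $M=AJMJA$.

Direct multiplication gives $M_{13}=M_{31}$, $M_{21}=hM_{12}$, $M_{23}=hM_{32}$, and
$$M_{12},\,M_{32}=v+\tfrac12Ss\pm\tfrac12\Delta e,\qquad M_{11},\,M_{33}=h+\tfrac14S(s^2+e^2)\pm\tfrac12\Delta se .$$
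So we only need $M_{12}=mM_{32}$ and $M_{11}=m^2M_{33}$. These read
$$2v+Ss=\Delta^2e/D,\qquad 4h+S(s^2+e^2)=se(\Delta^2/D+D).$$
The first follows from $S^2-4=\Delta^2$. The left side of the second equals $s(2v+Ss)+e(Se-2e^{-2})$, so the second follows from the first and the definition of $s$.

*Dimension and general point.* The character determines $\theta$ up to finitely many choices. It then determines $T_{22}=v$, and hence $e$ up to finitely many choices. So $V_0$ is an irreducible surface.

The function $esv=(S^2+4-2S(e^3+e^{-3}))/D^2$ is not constant, so $h\neq0$ in general. Since $A$ has distinct eigenvalues, the representation is then irreducible. It is ordinary for general $\theta$, because $p\ne3q$.

*Invariance.* To a matrix $U'$ commuting with $J$, associate the triple $(U'_{11}-U'_{13},\,U'_{11}+U'_{13},\,U'_{22})$. Suppose $\det U'=1$ and the triple is $(e,s,v)$, with $h\ne0$. Then $U'$ is conjugate to $U$ by a matrix $\operatorname{diag}(1,*,1)$.

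Multiplying $T$ by $\omega$ multiplies the triple by $\omega$. This corresponds to $e\mapsto\omega e$. Up to diagonal conjugation, $\sigma$ replaces $U$ by $(U^{-1})^{\mathsf T}$, whose triple is $(e^{-1},ev,es)$. This corresponds to $e\mapsto e^{-1}$.

*Orthogonal representations.* For $e=1$ we have
$$s=v=\frac{(\xi-1)(m+1)}{(\xi+1)(m-1)},\qquad 2h=s^2-1 .$$
Since $p\ne0,4q$, we have $h\ne0$ for general $\theta$. The matrices $G,K,U$ then preserve the nondegenerate quadratic form $2hx_1x_3-x_2^2$. ∎

## 6. A smooth fixed point of $\mathfrak S$

Let $\lambda$ be a primitive $N$-th root of unity, so that $\lambda^6\ne1$. Let $A=\operatorname{diag}(\lambda,\lambda,\lambda^{-2})$ and let $T$ be a cyclic permutation matrix. Then $C=A^3$ and $A^p=C^q$. This is an irreducible representation of $\Gamma$; call its character $\chi_*$.

Both generators of $\mathfrak S$ fix $A$ and replace $T$ by a diagonal conjugate of itself. So $\mathfrak S$ fixes $\chi_*$.

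Deformations of such metabelian representations of knot groups were studied by Boden–Friedl [BF]. Here we compute directly.

**Proposition 8.** The point $\chi_*$ is a smooth point of $X(\Gamma)$, with local coordinates $(y,\bar y)$.

*Proof.* Since $T$ is regular, $dy$ and $d\bar y$ identify $H^1(\langle t\rangle,\mathfrak{sl}_3)$ with $\mathbb C^2$. By Lemma 3(b), it suffices to show that $H^1(\Gamma,\mathfrak{sl}_3)\to H^1(\langle t\rangle,\mathfrak{sl}_3)$ is injective. The coboundaries vanishing on $t$ form a 2-dimensional space. So it suffices to show that the cocycles $\psi$ with $\psi(t)=0$ form a space of dimension at most 2.

Such a cocycle is determined by $u=\psi(a)$, and $\psi(a_k)=t^ku$. From $c=a_1^{-1}aa_{-1}^{-1}a$ and $A_{-1}A_0A_1=I$, we get
$$\psi(c)=Lu,\qquad L=a_1^{-1}(1-t)+a^2(1-t^{-1}).$$
Project to the eigenspace on which $a$ acts by a scalar $x$, so that $c$ acts by $x^3$. There the relations $[a,c]=1$ and $a^p=c^q$ give
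$$Lu=(1+x+x^2)u\quad\text{if }x\ne1,\qquad\qquad Lu=\tfrac pq\,u\quad\text{if }x=1. \tag{10}$$

The module $\mathfrak{sl}_3$ is the direct sum of the diagonal matrices and two submodules, each spanned by three matrix units. On the diagonal matrices $L=2-t-t^{-1}=3$. Since $p\neq 3q$, the diagonal part of $u$ vanishes.

On either of the other submodules, choose coordinates $u_i$, for $i\in\mathbb Z/3$, such that
$$(tu)_i=u_{i+1},\qquad (au)_i=x_iu_i,\qquad (x_0,x_1,x_2)=(1,\kappa,\kappa^{-1}),\qquad \kappa=\lambda^{\pm3}.$$
Then
$$(Lu)_i=x_{i+1}^{-1}(u_i-u_{i+1})+x_i^2(u_i-u_{i-1}).$$
For $i=1$, equation (10) becomes $\kappa^2u_0+u_1+\kappa u_2=0$. Using this, the equation for $i=0$ becomes
$$(1+\kappa+\kappa^{-1}-p/q)\,u_0=0 .$$

Since $\kappa^2\ne1$, the number $1+\kappa+\kappa^{-1}$ is an algebraic integer in the open interval $(-1,3)$. If it is rational, it is $0$, $1$ or $2$. So it differs from $p/q$, and $u_0=0$. Each of the two submodules therefore contributes dimension at most 1. ∎

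## 7. Proofs of the theorems

### Proof of Theorem B

**The cubic surfaces.** When $C=A^3$, the filling relation is $A^N=I$. By Lemma 1, each $\Sigma_E$ is an irreducible surface in $X^*(\Gamma)$. Every irreducible character of $\Gamma$ with $C=A^3$ and $A$ regular lies on one of them.

There are $N^2$ ordered triples in $\mu_N$ with product 1. Each condition that two entries agree holds for $N$ of them, and all three entries agree for $d$ of them. So there are $(N^2-3N+2d)/6$ sets $E$.

**The other components.** Let $Z$ be a component of $X^*(\Gamma)$ different from all the $\Sigma_E$. By Lemma 3(b), $\dim Z\ge2$. By Lemma 2(c), its general point is therefore ordinary. By Lemma 5, the map to the data $(\tau,\bar\tau,\pi)$ is finite-to-one on ordinary characters. There are two cases.

*Case 1: the system (6) has rank 2 at the general point of $Z$.*

Over each $(\tau,\bar\tau)$ the solutions $\pi$ form a line, so $(\tau,\bar\tau)$ is not constant on $Z$. By Lemma 6(b), $Z$ dominates one of the lines $\bar\tau=\eta\tau$ with $\eta\in\mu_d$, and $\dim Z=2$. After twisting by $g\mapsto\eta^{-1}$, $t\mapsto1$, we may assume $\eta=1$.

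Over a dense open subset of this line, the solutions of (6) form a bundle of affine lines. Its total space is an irreducible surface, and the data of both $Z$ and $V_0$ are dense in it. By Lemma 5, a general point of $Z$ lies in $\mathfrak S\cdot V_0=V_0$. So $Z=V_0$.

*Case 2: the system (6) has rank 3 at the general point of $Z$.*

Then $(\tau,\bar\tau)$ determines $\pi$, so $Z$ has dimension 2 and dominates $\mathbb C^2$. By Lemma 5, $\mathfrak S$ permutes the components of this type transitively.

At $\chi_*$, the matrix $A$ has a repeated eigenvalue and no eigenvalue in $\mu_3$. So $\chi_*$ lies on no $\Sigma_E$ and on no twist of $V_0$. It therefore lies on a component of the present type. By Proposition 8 this is the only component through $\chi_*$, so it is $\mathfrak S$-invariant. Hence there is exactly one component of this type, which we call $V_{\rm gen}$.

**Conclusion.** Every component has dimension 2, so the surfaces $\Sigma_E$ and the twists of $V_0$ are themselves components. The twists of $V_0$ are distinct, because they dominate distinct lines.

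By Proposition 8, $(y,\bar y)$ is dominant on $V_{\rm gen}$, so $\mathfrak S$ acts faithfully on $V_{\rm gen}$. The general fibre of $(\tau,\bar\tau)$ is therefore a single free orbit. The formulas in item 3 are Proposition 4. ∎

### Proof of Theorem A

For $n\neq0,1$, the integer $N=|3n-1|$ is at least 4 and prime to 3. Theorem B applies with $d=1$ and gives $2+(N-1)(N-2)/6$ components of $X^*$.

The totally reducible characters factor through $H_1=\mathbb Z$ and form a copy of $\mathbb C^2$. Every other reducible character comes from a representation $(\phi\otimes\varrho)\oplus\phi^{-2}$. Here $\phi\in\operatorname{Hom}(\Gamma,\mathbb C^*)=\mathbb C^*$, and $\varrho$ is an irreducible SL(2,ℂ)-representation. The character determines $(\phi,\chi_\varrho)$ up to two choices.

By [MPL], the irreducible SL(2,ℂ)-characters of a hyperbolic twist knot form a single irreducible curve. So the closure of the partially reducible characters is an irreducible surface. We have written $X$ as a union of distinct irreducible surfaces, which proves the count.

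Representations of a knot group into $\mathrm{SO}(3,\mathbb C)\cong\mathrm{PSL}(2,\mathbb C)$ lift to SL(2,ℂ). By Proposition 7, $V_0$ therefore contains the symmetric squares of infinitely many points of the SL(2,ℂ)-curve. Hence it contains the symmetric square of the whole curve, including that of the holonomy. ∎

### Proof of Theorem C

Let $Z\ne\Sigma$ be a component of $X^*(W)$. By Lemmas 1 and 3(a), $\dim Z\ge4$. By Lemma 2(c), its general point is ordinary.

By Lemmas 5 and 6(a), the ordinary characters lying over $\mathcal D$ form a set of dimension at most 3. So (6) has rank 3 at the general point of $Z$, and $Z\dashrightarrow\mathcal B$ is generically finite. Since $\mathcal B$ is irreducible of dimension 4, this map is dominant and $\dim Z=4$.

It follows that $\Sigma$ is a component. By Lemma 5, $\mathfrak S$ permutes the other components transitively. It remains to find one of them that is $\mathfrak S$-invariant.

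Fix a slope as in Theorem B, and let $\chi$ be a general point of $V_{\rm gen}$. It is ordinary. By the proof of Proposition 8 and semicontinuity, $\dim H^1(\Gamma,\mathfrak{sl}_3)\le2$ at $\chi$.

A cocycle $\psi$ of $W$ descends to $\Gamma$ exactly when $\psi(a^pc^{-q})=0$. The element $a^pc^{-q}$ acts trivially and commutes with $a$. So this value lies in the centralizer of $A$ in $\mathfrak{sl}_3$, which has dimension 2. Thus $\dim H^1(W,\mathfrak{sl}_3)\le4$, and $\chi$ is a smooth point of $X(W)$.

Consequently exactly one component of $X(W)$ contains $V_{\rm gen}$. It is $\mathfrak S$-invariant because $V_{\rm gen}$ is, and it differs from $\Sigma$ because $\chi$ is ordinary. So $X^*(W)$ has exactly two components.

The symmetric square of the holonomy is irreducible and faithful. It therefore has $C\neq A^3$ and lies on the component other than $\Sigma$. ∎

## 8. Two examples

**The figure eight knot.** Here $C=A^{-1}$, and (2) becomes the presentation $tat^{-1}=ab$, $tbt^{-1}=bab$ of [HMP]. Applying $\pi$ to $A^{-2}=\bar\alpha A^{-1}-\alpha I+A$ and using (6) gives
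$$(\alpha-\bar\alpha)(\beta-1)=0.$$
Our $V_0$, $\Sigma_{\{1,i,-i\}}$ and $V_{\rm gen}$ are the components $V_0$, $V_1$ and $V_2$ of [HMP].

**The knot $5_2$.** Here $A=C^2$ and $G=C$. Applying $\pi$ to $C^2=\tau C-\bar\tau I+C^{-1}$ gives
$$(\tau-\bar\tau)(\beta-\tau-\bar\tau-2)=0.$$
The first factor vanishes on $V_0$ and the second on $V_{\rm gen}$. The remaining components of $X^*$ are the two cubic surfaces (1) with $\alpha=\bar\alpha=(1\pm\sqrt5)/2$.
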